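\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Cd}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Is the Energy Identity Enough? A Short Proof of the Ordering Error
Estimates for the KdV Equation with Boundary Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
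\maketitle

\begin{center}
\begin{minipage}{6in}
{\bf Abstract.}
The ordering error of a Galerkin method is the difference between the
nonlinear correction of the exact solution and that of the discrete
solution. For the Korteweg--de Vries equation on a bounded interval and a
weighted cubic Hermite scheme, K.~Liu bounded it by $h^{1/6}$ times the
squared energy norm of the datum, for all time, and proved related bounds
in $H_0^1$ and $H^2$. We give a short proof of the complete theorem.
\par\smallskip
The proof rests on one energy estimate, for the time derivative weighted by
$t^{3/2}$. Applied to the linear scheme, it gives smoothing. Applied to the
error equation, it gives the linear error bounds. Resolvent estimates,
contour integrals, fractional powers and analyticity of the solution maps
are not needed.
\par\smallskip
The rates also improve. The exponent of $h$ rises from $1/6$ to $1/3$ in the
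energy norm, from $1/6$ to $2/3$ in $H_0^1$, and from $4/15$ to $1/3$ in
$H^2$.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Error estimates for rough data require smoothing, and the smoothing has to
survive discretization. For parabolic problems it can be derived either
from the resolvent or from the energy identity. Is the energy identity also
enough for a dispersive problem with boundary dissipation?

Our setting is the Korteweg--de Vries (KdV) equation on $(0,L)$,
\begin{equation}\label{eq:pde}
 u_t+u_{xxx}+uu_x=0,\qquad u(0,t)=u(L,t)=u_x(L,t)=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Write $v$ for the solution of the linearized problem, and $u_h$, $v_h$ for
the weighted Galerkin approximations of $u$, $v$. Liu~\cite{Liu1} introduced
the \emph{ordering error}
\[
 \Cd_h=(u-v)-(u_h-v_h),
\]
which compares linearizing before and after discretization. Put
$H=L^2((0,L),(L+x)\,dx)$ and $\lambda=3\pi^2/(4L^3)$. The main result
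of~\cite{Liu1} states that, for $0<\nu<\lambda$ and $u_0$ in a small ball of
$H$ independent of the mesh,
\begin{equation}\label{eq:headline}
 \sup_{t\ge0}e^{\nu t}\norm{\Cd_h(t)}_H\le Ch^{p}\norm{u_0}_H^2
\end{equation}
with $p=1/6$. Its full form~\cite[Theorem~4.3]{Liu1} also contains estimates
in $H_0^1$ and $H^2$, and bounds for the quadratic part of $\Cd_h$ and for
the remainder. We prove all of these assertions by an energy argument, and
we obtain \eqref{eq:headline} with $p=1/3$ (Theorem~\ref{thm:main}).

The proof in~\cite{Liu1} passes through the resolvent. A mesh-uniform
resolvent bound is turned into smoothing by Wakaiki's
theorem~\cite{Wakaiki}, applied to a direct sum of discrete generators.
Contour integrals give the linear errors. Complex analyticity in the datum
gives the cubic remainder. The $H^2$ estimate uses fractional powers, a Ritz
projection and a H\"older modulus for the time derivative of the nonlinear
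solutions. The sequel~\cite{Liu2} keeps the resolvent route and the exponent
$1/6$ for data in $H$.

Three observations replace these tools. First, the energy of a solution $y$
controls $\dot y$ as a functional on $H^2$. An interpolation inequality then
closes the energy estimate for $t^{3/2}\dot y$
(Proposition~\ref{prop:key}). Second, this estimate admits a source term, so
it applies to the error equation as well. It bounds the linear error
operator on $H$ by $C\min\{1,ht^{-3/4}\}$, where~\cite{Liu1} has
$C\min\{1,ht^{-3/2}\}$ for $t\le1$. This doubles the exponent in
\eqref{eq:headline}. Third, for data in $H^2$ the ordering error turns out
to be of order $h^{4/3}$ in $H^1$. The $H^2$ estimate then follows from one
inverse inequality.

Several ingredients have earlier sources. The energy identity expresses Kato
smoothing~\cite{Kato}, in the form given by Rosier~\cite{Rosier}. For the
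continuous semigroup, higher smoothing was deduced from it by Martin, Rivas,
Rosier and Rouchon~\cite{MRRR} and by Krieger and Xiang~\cite{KX}.
Time-weighted energy estimates for Galerkin methods, and the exchange of a
rough datum for a time derivative, belong to the parabolic
theory~\cite{LR,Thomee}. Closing an energy inequality by interpolation goes
back to Nash~\cite{Nash}. The fixed point arguments are of the usual
kind~\cite{BSZ,FK}. From~\cite{Liu1} we take the splittings of $\Cd_h$ and
of its quadratic part, the pairing of $L^4$ with $L^{4/3}$ in time, the
duality argument for weak sources, and the $h^2$ energy bound for smooth
data together with its interpolation. These steps are proved again below,
and no result of~\cite{Liu1,Liu2} is assumed. The other theorems
of~\cite{Liu1} are not our subject.

Section~\ref{sec:continuous} sets up the continuous problem.
Section~\ref{sec:discrete} defines the scheme and proves the time-weighted
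estimate. Section~\ref{sec:errors} states the main theorem and proves it.

All functions are real. Primes and dots denote derivatives in $x$ and $t$,
and $t_\wedge=\min\{1,t\}$. The rate $\nu\in(0,\lambda)$ is fixed. Constants
$C$ depend only on $L$, $\nu$ and the mesh ratio $\kappa$ of
Section~\ref{sec:scheme}.

\section{The continuous problem}\label{sec:continuous}

This section collects the properties of the energy form, of the spaces and
of the nonlinearity that we need.

\subsection{The energy form and the spaces}
Let $\rho=L+x$. The inner product of $H$ is $(f,g)=\int_0^Lfg\rho\,dx$, and
its norm is $\norm\cdot$. Put $V_0=H$, let $V_1=H_0^1(0,L)$ carry the norm
$|f|_1=\norm{f'}_{L^2}$, and let
\[
 V_j=\{f\in H^j(0,L):f(0)=f(L)=f'(L)=0\},\qquad j=2,3,
\]
carry the Sobolev norms. The dual $V_1^*$ is taken with respect to
$(\cdot,\cdot)$, and its norm is $\norm\cdot_*$. Let $A=-\partial_x^3$ with
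domain $V_3$, and put
\[
 b(f,\psi)=-\int_0^Lf''(\rho\psi)'\,dx,\qquad f\in V_2,\ \psi\in V_1 .
\]
Then $\norm{b(f,\cdot)}_*\le C\norm f_{H^2}$, and $(Af,\psi)=-b(f,\psi)$ for
$f\in V_3$. If $f,\psi\in V_2$, integration by parts gives
$b(f,\psi)=Lf'(0)\psi'(0)+\int_0^Lf'(\rho\psi)''\,dx$. Hence
\begin{gather}
 b(f,f)=\tfrac32|f|_1^2+\tfrac L2f'(0)^2\ge\lambda\norm f^2,\label{eq:coercive}\\
 |b(f,\psi)|\le C\,b(f,f)^{1/2}\norm\psi_{H^2}.\label{eq:transpose}
\end{gather}
The inequality in \eqref{eq:coercive} is Poincar\'e's, with $\rho\le2L$.

The equation $Af=g$ is solved by integrating three times. Thus $A$ is
invertible, and
\begin{equation}\label{eq:elliptic}
 \norm f_{H^3}\le C\norm{Af},\qquad
 \norm f_{H^4}\le C|Af|_1\quad\text{if }Af\in V_1 .
\end{equation}
By \eqref{eq:coercive} and the Lumer--Phillips theorem, $A$ generates a
semigroup $T(t)$ on $H$, with $\norm{T(t)}\le e^{-\lambda t}$.

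We use the real interpolation method~\cite[Chapter~3]{BL}. The next lemma is
a special case of a theorem of Grisvard~\cite{Grisvard}.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $0\le i<j<k\le3$ be integers and $j=(1-\alpha)i+\alpha k$. Then
$(V_i,V_k)_{\alpha,2}=V_j$, with equivalent norms.
\end{lemma}
\begin{proof}
By reiteration we may take $i=0$, $k=3$. The space $W=(V_0,V_3)_{j/3,2}$
embeds in $H^j$ and has $V_3$ as a dense subspace, so it embeds in $V_j$.
Conversely, for odd $g$ on $\R$ and $0<x<L$, put
\[
 Pg(x)=g(x)-\sin\frac{\pi x}{2L}\,\{3g(2L-x)-2g(3L-2x)\}.
\]
Then $P$ maps the odd functions of $L^2(\R)$ and $H^3(\R)$ boundedly into
$V_0$ and $V_3$. So it maps those of $H^j(\R)$ into $W$. Each $f\in V_j$
equals $Pg$, where $g\in H^j(\R)$ is its odd extension, continued by zero
outside $(-L,L)$.
\end{proof}

\subsection{Trajectory norms and the nonlinearity}
For a Banach space $Y$ write $L^p(Y)=L^p(0,\infty;Y)$ and
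$\norm w_{L^p_\nu(Y)}=\norm{e^{\nu t}w}_{L^p(Y)}$. Define
\[
 \E(w)=\norm w_{L^\infty_\nu(H)}+\norm w_{L^2_\nu(V_1)},\qquad
 \M(w)=\E(w)+\E(t^{3/2}\dot w).
\]
Let $\X$ be the Banach space of $w\in C([0,\infty);H)$ with $\E(w)<\infty$.
Those $w\in\X$ with $t^{3/2}\dot w\in\X$ form a Banach space under $\M$. For
them $|w(t)|_1^2\le2\int_t^\infty|w|_1|\dot w|_1\,ds$, and so
\begin{equation}\label{eq:pointwise}
 \norm{w(t)}+t^{3/4}|w(t)|_1+t^{3/2}\norm{\dot w(t)}\le Ce^{-\nu t}\M(w),
 \qquad t>0 .
\end{equation}

Put $F(f,g)=-\frac12(fg)'$, so that \eqref{eq:pde} becomes
$\dot u=Au+F(u,u)$. For $f,g\in V_1$, integration by parts and the product
rule give
\begin{equation}\label{eq:product}
 \norm{F(f,g)}_*\le C\norm f\norm g_\infty,\qquad
 \norm{F(f,g)}\le C\big(\norm f_\infty|g|_1+|f|_1\norm g_\infty\big).
\end{equation}
Agmon's inequality $\norm f_\infty^2\le C\norm f\,|f|_1$ implies
$\norm w_{L^4_\nu(L^\infty)}\le C\E(w)$. By H\"older's inequality in time,
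for $w,\tilde w\in\X$,
\begin{equation}\label{eq:mixed}
 \norm{F(w,\tilde w)}_{L^2_\nu(V_1^*)}\le C\norm w_{L^4(H)}\E(\tilde w),\qquad
 \norm{F(w,\tilde w)}_{L^{4/3}_\nu(H)}\le C\E(w)\E(\tilde w).
\end{equation}
The norm $L^4(H)$ has no weight, so
$\norm w_{L^4(H)}\le C\norm w_{L^\infty_\nu(H)}$.

\section{The weighted scheme and its mesh-uniform smoothing}\label{sec:discrete}

Here we define the scheme and prove two energy estimates. The first is
standard. The second is the core of the proof.

\subsection{The scheme and its approximation properties}\label{sec:scheme}
Consider a mesh of $(0,L)$ whose elements have lengths between $h/\kappa$
and $h$, where $h\le\min\{1,L\}$. Let $X_h$ consist of the piecewise cubic
functions in $V_2$, and let $\Pi_h$ be the orthogonal projection of $H$ onto
$X_h$. It extends to $V_1^*$ by $(\Pi_hg,\psi)=(g,\psi)$ for $\psi\in X_h$.
Define $A_h$ on $X_h$ by $(A_hy,\psi)=-b(y,\psi)$. The scheme
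of~\cite{Liu1} is
\begin{equation}\label{eq:scheme}
 \dot u_h=A_hu_h+\Pi_hF(u_h,u_h),\qquad u_h(0)=\Pi_hu_0 .
\end{equation}
We put $T_h(t)=e^{tA_h}\Pi_h$. The index $h=0$ denotes the continuous
problem: $X_0=V_2$, $\Pi_0=I$ and $T_0=T$.

For $h>0$ we need the following standard estimates~\cite[Chapter~3]{Ciarlet}.
For $\chi\in X_h$ and $f\in V_2\cap H^s$,
\begin{gather}
 \norm\chi_{H^{j+1}}\le Ch^{-1}\norm\chi_{H^j}\quad(j=0,1),\qquad
 \norm\chi_\infty\le Ch^{-1/2}\norm\chi,\label{eq:inverse}\\
 \norm{f-\Pi_hf}_{H^j}\le Ch^{s-j}\norm f_{H^s}\qquad(j=0,1,2,\ s=2,3,4).
 \label{eq:approx}
\end{gather}
The bound \eqref{eq:approx} holds for the Hermite interpolant $I_hf$. It
passes to $\Pi_hf$ by \eqref{eq:inverse}, applied to
$\Pi_hf-I_hf=\Pi_h(f-I_hf)$. In particular $\Pi_h$ is uniformly bounded on
$V_2$, and by Lemma~\ref{lem:interp} on $V_1$.

\subsection{The energy estimate}
For $h\ge0$ consider the linear problem
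\begin{equation}\label{eq:linear}
 (\dot y,\psi)+b(y,\psi)=(g,\psi)\qquad\text{for all }\psi\in X_h .
\end{equation}

\begin{lemma}[Decay and Kato smoothing]\label{lem:energy}
If $y\in C^1([0,\infty);X_h)$ solves \eqref{eq:linear}, then
\[
 \E(y)+\norm{b(y,y)^{1/2}}_{L^2_\nu}
 \le C\big(\norm{y(0)}+\norm g_{L^2_\nu(V_1^*)}\big).
\]
The same holds, with the same constant, on every time interval $(0,\tau)$.
\end{lemma}
\begin{proof}
Take $\psi=e^{2\nu t}y$. By \eqref{eq:coercive},
\[
 \frac12\frac d{dt}\big(e^{2\nu t}\norm y^2\big)
 +\Big(1-\frac\nu\lambda\Big)e^{2\nu t}b(y,y)
 \le e^{2\nu t}\norm g_*\,b(y,y)^{1/2}.
\]
Apply Young's inequality and integrate.
\end{proof}

Write $(T_h*g)(t)=\int_0^tT_h(t-s)g(s)\,ds$. The lemma applies to $T_h*g$ for
$g\in C_c^\infty((0,\infty);V_3)$. By approximation, for every
$g\in L^2_\nu(V_1^*)\cap L^1(H)$ we have $T_h*g\in\X$ and
\begin{equation}\label{eq:forced}
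 \E(T_h*g)\le C\norm g_{L^2_\nu(V_1^*)} .
\end{equation}

\subsection{The time-weighted estimate}

\begin{proposition}[Energy of the weighted time derivative]\label{prop:key}
Let $h\ge0$, and let $y\in C^2([0,\infty);X_h)$ solve \eqref{eq:linear} with
$g\in C^1([0,\infty);V_1^*)$. Then
\[
 \M(y)\le C\big(\norm{y(0)}+\norm g_{L^2_\nu(V_1^*)}
 +\norm{t^{3/2}\dot g}_{L^2_\nu(V_1^*)}\big).
\]
\end{proposition}
\begin{proof}
Put $\beta=b(y,y)^{1/2}+\norm g_*$. For $\psi\in V_2$, the equation,
\eqref{eq:transpose} and the boundedness of $\Pi_h$ on $V_2$ give
\[
 |(\dot y,\psi)|=|(\dot y,\Pi_h\psi)|=|(g,\Pi_h\psi)-b(y,\Pi_h\psi)|
 \le C\beta\norm\psi_{H^2}.
\]
On $V_0$ the same functional has norm $\norm{\dot y}$. By
Lemma~\ref{lem:interp}, $\norm{\dot y}_*^2\le C\beta\norm{\dot y}$. Since also
$\norm{\dot y}^2\le\norm{\dot y}_*|\dot y|_1$, we obtain
\begin{equation}\label{eq:nash}
 \norm{\dot y}_*^3\le C\beta^2|\dot y|_1 .
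\end{equation}
Now $w=t^{3/2}\dot y$ solves \eqref{eq:linear} with $w(0)=0$ and with the
source $t^{3/2}\dot g+\frac32t^{1/2}\dot y$. By \eqref{eq:nash}, for every
$\delta>0$,
\[
 t^{1/2}\norm{\dot y}_*\le C\beta^{2/3}|w|_1^{1/3}\le\delta|w|_1+C_\delta\beta .
\]
Apply Lemma~\ref{lem:energy} to $w$ on $(0,\tau)$, where all norms are
finite:
\[
 \E(w)\le C\big(\norm{t^{3/2}\dot g}_{L^2_\nu(V_1^*)}+\delta\E(w)
 +C_\delta\norm\beta_{L^2_\nu}\big).
\]
Fix $\delta$ with $C\delta\le1/2$. Bound $\E(y)$ and $\norm\beta_{L^2_\nu}$
by Lemma~\ref{lem:energy}, and let $\tau\to\infty$.
\end{proof}

\begin{corollary}[Smoothing]\label{cor:smoothing}
For $t>0$ and integers $0\le i\le j\le3$,
\begin{align}
 \M(T_h(\cdot)f)&\le C\norm f,&&h\ge0,\ f\in H,\label{eq:MT}\\
 \norm{T(t)}_{V_i\to V_j}&\le Ct^{-(j-i)/2}e^{-\nu t},\label{eq:Tij}\\
 \norm{T_h(t)g}&\le Ct^{-3/4}e^{-\nu t}\norm g_*,&&h>0,\ g\in V_1^*.
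 \label{eq:weak}
\end{align}
\end{corollary}
\begin{proof}
Proposition~\ref{prop:key} with zero source gives \eqref{eq:MT} for
$f\in D(A^3)$, and this space is dense in $H$. By \eqref{eq:pointwise} and
\eqref{eq:elliptic}, \eqref{eq:Tij} holds for $(i,j)=(0,3)$. It holds for
$(0,0)$ and $(3,3)$, because $T(t)$ commutes with $A$. Interpolation gives
first the cases $(i,i)$ and $(i,3)$, and then the rest.

For \eqref{eq:weak} let $\phi\in H$ and $\psi=T_h(t)^*\phi\in X_h$, with the
adjoint taken in $H$. By \eqref{eq:coercive}, \eqref{eq:MT} and
\eqref{eq:pointwise},
\[
 |\psi|_1^2\le-(A_h\psi,\psi)=-(\dot T_h(t)\psi,\phi)
 \le Ct^{-3/2}e^{-\nu t}\norm\psi\norm\phi
 \le Ct^{-3/2}e^{-2\nu t}\norm\phi^2 .
\]
Since $(T_h(t)g,\phi)=(g,\psi)$, the claim follows.
\end{proof}

\section{Estimates of the ordering error in the norm of the datum}\label{sec:errors}

From now on $h>0$. We construct the solutions and state the theorem. The
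last three subsections prove it.

\subsection{The four solutions}\label{sec:four}
Put $\QQ(w,\tilde w)=T*F(w,\tilde w)$ and
$\QQ_h(w,\tilde w)=T_h*F(w,\tilde w)$. These maps are symmetric and bilinear.
By \eqref{eq:forced} and \eqref{eq:mixed},
\begin{equation}\label{eq:bilinear}
 \E(\QQ(w,\tilde w))+\E(\QQ_h(w,\tilde w))
 \le C\norm w_{L^4(H)}\E(\tilde w)\le C\E(w)\E(\tilde w).
\end{equation}
Let $v=T(\cdot)u_0$ and $v_h=T_h(\cdot)u_0$. The mild forms of \eqref{eq:pde}
and \eqref{eq:scheme} are
\[
 u=v+\QQ(u,u),\qquad u_h=v_h+\QQ_h(u_h,u_h).
\]
For small $\norm{u_0}$ the contraction principle solves both uniquely in a
fixed small ball of $\X$. With $z=u-v$ and $z_h=u_h-v_h$,
\begin{equation}\label{eq:apriori}
 \E(u)+\E(u_h)+\E(v)+\E(v_h)\le C\norm{u_0},\qquad
 \E(z)+\E(z_h)\le C\norm{u_0}^2 .
\end{equation}
The quadratic Taylor terms of $u$ and $u_h$ in the datum are $\QQ(v,v)$ and
$\QQ_h(v_h,v_h)$. Let $D_h=\QQ(v,v)-\QQ_h(v_h,v_h)$ be their difference.

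Write $e=u-u_h$ and $\Delta_h(t)=T(t)-T_h(t)$. The ordering error
$\Cd_h=z-z_h$ satisfies
\begin{equation}\label{eq:split}
 \Cd_h=\Delta_h*F(u,u)+\QQ_h(e,u+u_h),\qquad e=\Cd_h+\Delta_h(\cdot)u_0 .
\end{equation}

\subsection{The main result}

\begin{theorem}[The ordering error]\label{thm:main}
Put $(p_0,p_1,p_2)=(\frac13,\frac23,\frac13)$, $c_0(t)=1$ and
$c_1(t)=c_2(t)=t_\wedge^{-1/2}$. There are $r,C>0$, determined by $L$,
$\kappa$ and $\nu$, such that the following hold for every mesh, every
$\theta\in\{0,1,2\}$, every $u_0\in V_\theta$ with
$\eps=\norm{u_0}_{V_\theta}\le r$, and every $t>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The nonlinear corrections satisfy
\[
 \norm{(u-v)(t)}_{V_\theta}\le Ce^{-\nu t}\eps^2,\qquad
 \norm{(u_h-v_h)(t)}_{V_\theta}\le Ce^{-\nu t}c_\theta(t)\,\eps^2 .
\]
\item The ordering error satisfies
\[
 \norm{\Cd_h(t)}_{V_\theta}\le Ce^{-\nu t}h^{p_\theta}c_\theta(t)\,\eps^2 .
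\]
\item For $\theta=0$,
\[
 \norm{\Cd_h(t)-D_h(t)}\le Ce^{-\nu t}h^{1/3}\eps^3,\qquad
 \norm{D_h(t)}\le Ce^{-\nu t}h^{1/2}t_\wedge^{-1/2}\eps^2 .
\]
\end{enumerate}
At $t=0$ the functions $u-v$, $u_h-v_h$, $\Cd_h$ and $D_h$ vanish.
\end{theorem}

This contains~\cite[Theorem~4.3]{Liu1}. The norms of $V_1$ and $V_2$ used
there are equivalent to ours, and part (i) is unchanged. The factors in (ii)
and (iii) compare as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 &\Cd_h\text{ in }H&\Cd_h\text{ in }V_1&\Cd_h\text{ in }V_2&\Cd_h-D_h&D_h\\ \hline
 \text{\cite{Liu1}}&h^{1/6}&h^{1/6}t_\wedge^{-5/8}&h^{4/15}t_\wedge^{-3/2}
 &h^{1/6}&h^{1/2}t_\wedge^{-5/2}\\
 \text{here}&h^{1/3}&h^{2/3}t_\wedge^{-1/2}&h^{1/3}t_\wedge^{-1/2}
 &h^{1/3}&h^{1/2}t_\wedge^{-1/2}
\end{array}
\]
Since $h\le1$ and $t_\wedge\le1$, each entry of the second row is at most the
one above it. We make no claim that the new rates are optimal.

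\subsection{Linear errors}

\begin{proposition}[The linear error]\label{prop:linear}
For $\theta=0,1,2,3$, $f\in V_\theta$ and $t>0$,
\begin{align}
 \M(\Delta_h(\cdot)f)&\le Ch^{2\theta/3}\norm f_{V_\theta},\label{eq:MD}\\
 \norm{\Delta_h(t)}_{H\to H}&\le Ce^{-\nu t}k_h(t),\qquad
 k_h(t)=\min\{1,ht^{-3/4}\}.\label{eq:kernel}
\end{align}
\end{proposition}
\begin{proof}
\emph{Smooth data.} Let $f\in D(A^3)$ and $y=T(\cdot)f$. Write
$\Delta_h(\cdot)f=\eta-\xi$, with $\eta=y-\Pi_hy$ and
$\xi=T_h(\cdot)f-\Pi_hy$. Then $\xi(0)=0$ and
\[
 (\dot\xi,\psi)+b(\xi,\psi)=b(\eta,\psi),\qquad\psi\in X_h .
\]
By \eqref{eq:approx} and \eqref{eq:elliptic},
$\norm\eta\le Ch^3\norm{Ay}$ and $\norm\eta_{H^2}\le Ch^2|Ay|_1$. The same
bounds hold for $\dot\eta$, with $\dot y$ in place of $y$. They control
$\M(\eta)$ directly, and $\M(\xi)$ through Proposition~\ref{prop:key}. Since
$Ay=T(\cdot)Af$, \eqref{eq:MT} gives
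\[
 \M(\eta)+\M(\xi)\le Ch^2\M(Ay)\le Ch^2\norm{Af}.
\]
By density this is \eqref{eq:MD} for $\theta=3$. The case $\theta=0$ follows
from \eqref{eq:MT}, and the cases $\theta=1,2$ from Lemma~\ref{lem:interp}.

\emph{Rough data.} Let $f\in H$, $\phi=A^{-1}f$ and
$d=b(\phi-\Pi_h\phi,\cdot)\in V_1^*$. Then
$\Pi_hd=A_h\Pi_h\phi-\Pi_hf$, and hence
\[
 \Delta_h(t)f=\dot\Delta_h(t)\phi+T_h(t)d .
\]
By \eqref{eq:approx} and \eqref{eq:elliptic}, $\norm d_*\le Ch\norm f$. We
bound the first term by \eqref{eq:MD} with $\theta=3$ and
\eqref{eq:pointwise}, and the second by \eqref{eq:weak}:
\[
 \norm{\Delta_h(t)f}\le Ce^{-\nu t}\big(h^2t^{-3/2}+ht^{-3/4}\big)\norm f .
\]
This proves \eqref{eq:kernel} when $ht^{-3/4}\le1$. Otherwise use
\eqref{eq:MD} with $\theta=0$.
\end{proof}

\subsection{The energy ball}
We prove Theorem~\ref{thm:main} for $\theta=0$. Part (i) is contained in
\eqref{eq:apriori}.

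\emph{The ordering error.} A direct integration gives
$\int_0^\infty k_h^4\,dt=\frac32h^{4/3}$. By \eqref{eq:kernel}, H\"older's
inequality and \eqref{eq:mixed},
\begin{equation}\label{eq:L4}
 \norm{v-v_h}_{L^4(H)}\le Ch^{1/3}\eps,\qquad
 \norm{\Delta_h*F(w,\tilde w)}_{L^\infty_\nu(H)}\le Ch^{1/3}\E(w)\E(\tilde w).
\end{equation}
The number $m=\norm{\Cd_h}_{L^\infty_\nu(H)}$ is finite by
\eqref{eq:apriori}, and $\norm e_{L^4(H)}\le C(m+h^{1/3}\eps)$. Hence
\eqref{eq:split} and \eqref{eq:bilinear} give
\[
 m\le Ch^{1/3}\eps^2+C\eps\,(m+h^{1/3}\eps).
\]
For small $r$ we get $m\le Ch^{1/3}\eps^2$. This is (ii), and it is
\eqref{eq:headline} with $p=1/3$. It also shows that
$\norm e_{L^4(H)}\le Ch^{1/3}\eps$.

\emph{The cubic remainder.} By bilinearity,
\begin{align*}
 \Cd_h-D_h&=\QQ(z,u+v)-\QQ_h(z_h,u_h+v_h)\\
 &=\Delta_h*F(z,u+v)+\QQ_h(\Cd_h,u+v)+\QQ_h(e+v-v_h,z_h).
\end{align*}
By \eqref{eq:L4}, \eqref{eq:bilinear}, \eqref{eq:apriori} and the bounds just
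proved, each of the three terms is at most $Ch^{1/3}\eps^3$ in
$L^\infty_\nu(H)$.

\emph{The quadratic term.} We have
$D_h=\Delta_h*F(v,v)+T_h*F(v-v_h,v+v_h)$. By \eqref{eq:Tij},
$|v(s)|_1\le C\eps s^{-1/2}e^{-\nu s}$. By \eqref{eq:MT},
\eqref{eq:pointwise} and Agmon's inequality,
$\norm{(v+v_h)(s)}_\infty\le C\eps s^{-3/8}e^{-\nu s}$. Moreover
$k_h(s)\le h^{1/2}s^{-3/8}$. Thus \eqref{eq:product} gives, at time $s$,
\begin{gather*}
 \norm{F(v,v)}\le C\norm v^{1/2}|v|_1^{3/2}\le C\eps^2s^{-3/4}e^{-2\nu s},\\
 \norm{F(v-v_h,v+v_h)}_*\le Ch^{1/2}\eps^2s^{-3/4}e^{-2\nu s}.
\end{gather*}
We use \eqref{eq:kernel} in the first convolution and \eqref{eq:weak} in the
second. Since
\begin{equation}\label{eq:beta}
 \int_0^t(t-s)^{-3/4}s^{-3/4}\,ds=Ct^{-1/2},
\end{equation}
we obtain $\norm{D_h(t)}\le C(h+h^{1/2})t^{-1/2}e^{-\nu t}\eps^2$. This
completes (iii).\hfill$\square$

\subsection{\texorpdfstring{The norms of $V_1$ and $V_2$}{The norms of V1 and V2}}
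We prove Theorem~\ref{thm:main} for $\theta=1,2$, in four steps. As
$\norm{u_0}\le C\eps$, the bounds \eqref{eq:apriori} remain available.

\emph{Step 1: the continuous solution.} Put
\[
 \Y(w)=\sup_{t>0}e^{\nu t}\big(\norm{w(t)}_{V_\theta}
 +t^{1/2}\norm{w(t)}_{V_{\theta+1}}\big).
\]
For $f,g\in V_{\theta+1}$ the function $(fg)'$ vanishes at $0$ and $L$, and
for $\theta=2$ also $(fg)''(L)=0$. So $F(f,g)\in V_\theta$. By the Leibniz
rule and $H^1\subset L^\infty$,
\[
 \norm{F(f,g)}_{V_\theta}\le C\big(\norm f_{V_\theta}\norm g_{V_{\theta+1}}
 +\norm f_{V_{\theta+1}}\norm g_{V_\theta}\big).
\]
Hence $\norm{F(w,\tilde w)(s)}_{V_\theta}\le Cs^{-1/2}e^{-2\nu s}\Y(w)\Y(\tilde w)$.
Splitting the second integral below at $t/2$, we have
\[
 \int_0^ts^{-1/2}e^{-\nu s}\,ds
 +t^{1/2}\int_0^t(t-s)^{-1/2}s^{-1/2}e^{-\nu s}\,ds\le C .
\]
Therefore \eqref{eq:Tij} gives $\Y(\QQ(w,\tilde w))\le C\Y(w)\Y(\tilde w)$
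and $\Y(v)\le C\eps$. For small $r$ the contraction that defines $u$ thus
converges in the norm $\E+\Y$, and
\begin{equation}\label{eq:strong}
 \Y(u)\le C\eps,\qquad\Y(z)\le C\eps^2,\qquad
 \norm{F(u,u)(s)}_{V_\theta}\le C\eps^2s^{-1/2}e^{-2\nu s}.
\end{equation}
This proves the first estimate in (i).

\emph{Step 2: the error in energy.} Put $\sigma=h^{2\theta/3}$. By
Minkowski's inequality, \eqref{eq:MD} and \eqref{eq:strong},
\[
 \E(\Delta_h*F(u,u))\le C\sigma\int_0^\infty e^{\nu s}
 \norm{F(u,u)(s)}_{V_\theta}\,ds\le C\sigma\eps^2 .
\]
With \eqref{eq:split}, \eqref{eq:MD} and \eqref{eq:bilinear}, this yields
$\E(e)\le C\sigma\eps+C\eps\,\E(e)$. So $\E(e)\le C\sigma\eps$ for small $r$.
Since $u_h=\Pi_hu-\Pi_he$ and $\sigma\le h^{1/2}$, \eqref{eq:inverse} gives
\[
 \norm{u_h(s)}_\infty\le C|u(s)|_1+Ch^{-1/2}\norm{e(s)}\le C\eps e^{-\nu s}.
\]
Now $F(e,u+u_h)=-eu'-u_he'$, and $\norm e_\infty\le C|e|_1$. Hence
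\begin{equation}\label{eq:feedback}
 \norm{F(e,u+u_h)(s)}\le C\eps e^{-\nu s}|e(s)|_1 .
\end{equation}

\emph{Step 3: the error in $H^1$.} For $\tau>0$ put
$m=\sup_{0<t\le\tau}e^{\nu t}t^{1/2}|\Cd_h(t)|_1$. This number is finite, by
\eqref{eq:strong} and because $z_h$ is continuous with values in $X_h$. By
\eqref{eq:pointwise}, \eqref{eq:MD} and \eqref{eq:MT},
\[
 |\Delta_h(t)f|_1\le C\sigma t^{-3/4}e^{-\nu t}\norm f_{V_\theta},\qquad
 |T_h(t)f|_1\le Ct^{-3/4}e^{-\nu t}\norm f .
\]
We have $s^{-1/2}e^{-\nu s}\le Cs^{-3/4}$. The second identity in
\eqref{eq:split} therefore gives $|e(s)|_1\le C(m+\sigma\eps)s^{-3/4}$ for
$s\le\tau$. Insert this bound, \eqref{eq:feedback} and \eqref{eq:strong} into
the first identity. For $t\le\tau$ we obtain
\[
 e^{\nu t}|\Cd_h(t)|_1\le C\big\{\sigma\eps^2+\eps(m+\sigma\eps)\big\}
 \int_0^t(t-s)^{-3/4}s^{-3/4}\,ds .
\]
By \eqref{eq:beta}, $m\le C\sigma\eps^2+C\eps m$, with $C$ independent of
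$\tau$. For small $r$ we conclude that
\begin{equation}\label{eq:H1}
 |\Cd_h(t)|_1\le Ch^{2\theta/3}t^{-1/2}e^{-\nu t}\eps^2,\qquad t>0 .
\end{equation}
For $\theta=1$ this gives (ii).

\emph{Step 4: the error in $H^2$.} Let $\theta=2$. Since $z_h\in X_h$, we
have $\Cd_h=(z-\Pi_hz)+\Pi_h\Cd_h$. By \eqref{eq:approx},
\eqref{eq:inverse}, the boundedness of $\Pi_h$ on $V_1$, \eqref{eq:strong}
and \eqref{eq:H1},
\[
 \norm{\Cd_h(t)}_{H^2}\le Ch\norm{z(t)}_{H^3}+Ch^{-1}|\Cd_h(t)|_1
 \le Ch^{1/3}t^{-1/2}e^{-\nu t}\eps^2 .
\]
This gives (ii) for $\theta=2$. For both values of $\theta$, the second
estimate in (i) now follows from $z_h=z-\Cd_h$. Theorem~\ref{thm:main} is
proved.\hfill$\square$

\begin{remark}[The coarse-mesh correction]
Let $\tilde u=v_h+(u_{\hat h}-v_{\hat h})$ be the two-mesh sum
of~\cite[Corollary~4.5]{Liu1}. Since $u-\tilde u=(v-v_h)+\Cd_{\hat h}$,
\eqref{eq:kernel} and Theorem~\ref{thm:main} give, for $\norm{u_0}\le r$ and
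$t>0$,
\[
 \norm{(u-\tilde u)(t)}\le Ce^{-\nu t}
 \big(\min\{1,ht^{-3/4}\}\norm{u_0}+\hat h^{1/3}\norm{u_0}^2\big).
\]
With the same mesh in both places, this is a bound for the full error
$u-u_h$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Wakaiki} M.~Wakaiki, Characterizations of the Crandall--Pazy class of
$C_0$-semigroups on Hilbert spaces and their application to decay estimates;
the theorem in question is restated in~\cite[Theorem~2.3]{Liu1}.
\end{thebibliography}

\end{document}
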